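\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\I{{\mathbf 1}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cX{{\mathcal X}}
\def\a{{\alpha}}
\def\b{{\beta}}
\def\g{{\gamma}}
\def\e{{\varepsilon}}
\def\bd{{\partial}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\flag}{flag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Faces and volume of random polytopes\\ on the boundary of an arbitrary polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
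\maketitle

\begin{abstract}
We study the convex hull of $N$ independent uniform points on the boundary of an arbitrary polytope $P\subset\R^n$. For faces of every dimension, the expectation and the variance of their number are asymptotic to universal multiples of $\flag(P)(\ln N)^{n-2}$, and a central limit theorem holds at the optimal rate. The formula for the expected number of facets settles a conjecture of Reitzner, Sch\"utt and Werner. The missed volume is of order $N^{-n/(n-1)}$ and has a non-Gaussian limit law.
\end{abstract}

\section{Introduction and statement of results}

Fix a convex body in $\R^n$, draw independent uniform points $X_1,\dots,X_N$ from its interior or from its boundary, and let $P_N=[X_1,\dots,X_N]$ be their convex hull. The basic problem is to describe, as $N\to\infty$, the number $f_\ell(P_N)$ of $\ell$-dimensional faces and the volume which $P_N$ misses.

For points in the \emph{interior} the subject goes back to R\'enyi and Sulanke \cite{RS}. If the body is a polytope $P$, then by B\'ar\'any and Buchta \cite{BB} and Reitzner \cite{Re}, $\E f_\ell(P_N)$ is asymptotic to a universal multiple of $\flag(P)(\ln N)^{n-1}$. Here $\flag(P)$ counts the sequences $F_0\subset\dots\subset F_{n-1}$ of faces of $P$ with $\dim F_i=i$. This invariant had already appeared in Sch\"utt's work on floating bodies \cite{Schu}. B\'ar\'any and Reitzner \cite{BR1,BR2} obtained variance estimates and a central limit theorem for Poisson samples, and Calka and Yukich \cite{CY} found the variance asymptotics for simple $P$. In the plane the optimal rate of normal approximation is due to Gusakova, Reitzner and Th\"ale \cite{GRT}. For orders of magnitude under general distributions see Pafis \cite{Pa}.

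For points on the \emph{boundary} of a smooth body, the expected missed volume was determined by Sch\"utt and Werner \cite{SW}, and Reitzner and Sonnleitner \cite{RSo} proved a central limit theorem for the face numbers. The boundary of a polytope was treated by Reitzner, Sch\"utt and Werner \cite{RSW}. For \emph{simple} $P$ they proved
\begin{align}
\E f_{n-1}(P_N)&=c_nf_0(P)(\ln N)^{n-2}\big(1+O((\ln N)^{-1})\big),\label{eq:old1}\\
\E\big(V_n(P)-V_n(P_N)\big)&=c_{n,P}N^{-\frac n{n-1}}\big(1+O(N^{-\frac1{(n-1)(n-2)}})\big).\label{eq:old2}
\end{align}
For general $P$ they derived the leading term of $\E f_0(P_N)$ and lower bounds for the other face numbers. They conjectured that \eqref{eq:old1} holds for all polytopes once $f_0(P)$ is replaced by $\flag(P)/n!$; the two numbers agree for simple $P$. The remaining face numbers, the variances and the central limit theorem are described as open in \cite{RSo}, even for simple $P$.

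In this paper we answer these questions for all polytopes. From now on $n\ge3$, $P\subset\R^n$ is an $n$-dimensional polytope, and the $X_i$ are uniform on $\bd P$.

\begin{theorem}\label{th:E}
For $0\le\ell\le n-1$ there is a constant $c_{n,\ell}>0$, given by \eqref{eq:const} below, such that for every $P$
$$
\E f_\ell(P_N)=c_{n,\ell}\flag(P)(\ln N)^{n-2}\big(1+O((\ln N)^{-1})\big).
$$
\end{theorem}

The case $\ell=n-1$ is the conjecture of \cite{RSW}. To describe the constant, let $1\le j\le n-1$. Let $M_j$ be the $n\times n$ matrix whose first $j$ rows vanish in column $n$, whose other rows vanish in column $n-1$, and whose remaining entries are independent standard exponential variables. For an invertible matrix $M$ with this pattern of zeros, let $\b$ be the row vector with $\b M=e_{n-1}-e_n$. Put $w_{n-1}(M)=1$, and for $\ell\le n-2$
$$
w_\ell(M)=\sum_{I\subset\{1,\dots,n\},\ |I|=\ell+1}\theta_I\,\I(\text{the $\b_i$, $i\notin I$, are all positive or all negative}),
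$$
where $\theta_I=1$ if $I\subset\{1,\dots,j\}$ or $I\subset\{j+1,\dots,n\}$, and $\theta_I=\frac12$ otherwise. Then
\begin{equation}\label{eq:const}
c_{n,\ell}=\frac1{2\,(n-1)!\,(n-2)!}\sum_{j=1}^{n-1}\frac{\E\big(|\det M_j|\,w_\ell(M_j)\big)}{j(n-j)} .
\end{equation}
For $n=3$ one has $\E|\det M_j|=\frac43$ and $(w_0,w_1,w_2)=(1,2,1)$, so the three constants are $\frac13,\frac23,\frac13$.

The number of flags also governs the fluctuations. We write $d_K(Y)$ for the supremum distance between the distribution function of $(Y-\E Y)/\sqrt{\Var Y}$ and the standard normal one.

\begin{theorem}\label{th:CLT}
For $0\le\ell\le n-1$ there is a constant $\sigma_{n,\ell}>0$ such that for every $P$
$$
\Var f_\ell(P_N)=\sigma_{n,\ell}^2\flag(P)(\ln N)^{n-2}\big(1+O((\ln N)^{-1})\big)
$$
and
$$
d_K(f_\ell(P_N))=O\big((\ln N)^{-\frac{n-2}2}\big).
$$
\end{theorem}

This rate cannot be improved: by Chebyshev's inequality, an integer valued variable with variance $\sigma^2\ge1$ has an atom of mass at least $c/\sigma$.

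The volume behaves differently. Let $S$ be the surface area of $P$. For each vertex $v$ let $T_v=\pos(P-v)$, and let $\zeta_v$ be independent Poisson processes on $\bd T_v$ whose intensity is the $(n-1)$-dimensional Hausdorff measure. Put
$$
\Theta_v=V_n(T_v\setminus[\zeta_v]),\qquad \Theta=\sum_v\Theta_v,\qquad
\Delta_N=(N/S)^{\frac n{n-1}}\big(V_n(P)-V_n(P_N)\big).
$$

\begin{theorem}\label{th:Vol}
For every $P$ the variable $\Theta$ is nonnegative, not constant, and has finite moments of all orders. There is a coupling with
$$
\E|\Delta_N-\Theta|=O\big(N^{-\frac1{(n-1)(n-2)}}\big),
$$
and $\Delta_N\to\Theta$ in distribution and with all moments. In particular, \eqref{eq:old2} holds for every polytope, with $c_{n,P}=S^{n/(n-1)}\sum_v\E\Theta_v$.
\end{theorem}

We outline the method and its sources. The caps of $P$ are sorted by flags, as in \cite{Schu,BB}, and then into boxes on a logarithmic scale, in the spirit of the cap coverings of \cite{BL,BR2}. In almost all relevant boxes only two adjacent facets of $P$ matter, and the sample looks like a Poisson process on two facets of an orthant. This takes the place of the scaling limit used in \cite{CY} for interior points, and it does not require $P$ to be simple. Faces of lower dimension are charged to facets by means of a line, an idea taken from line shellings \cite{BM,McM}. The central limit theorem rests on the second order Poincar\'e inequality of Last, Peccati and Schulte \cite{LPS}.

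Section \ref{sec:tools} introduces the boxes and collects the tools. In Section \ref{sec:proof} we first reduce the theorems to a few estimates, which are then established in Sections \ref{ssec:model}--\ref{ssec:depois}. The geometric and combinatorial lemmas on boxes are proved in the Appendix.

Throughout, $N$ is large. The letters $c,C,\g$ denote positive constants which may change from line to line, and $a\lesssim a'$ means $a\le Ca'$. Constants may depend on $P$ and on fixed exponents, but never on $N$ or on a box.

\section{Tools}\label{sec:tools}

Let $\nu$ be $N/S$ times the surface measure on $\bd P$, and let $\eta$ be a Poisson process with intensity $\nu$. We regard $\eta$ both as a set and as a counting measure. The $L^m$-norm of a random variable is written $\|\cdot\|_m$.

For a facet $E$ of $P$ let $g_E$ be the signed distance from $\aff E$, positive on $\inte P$. For a proper face $G$ let $g_G=\sum_{E\supset G}g_E$. On $P$ this function is nonnegative and vanishes exactly on $G$.

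A \emph{chain} is a sequence $\varphi=(F_0\subset\dots\subset F_{n-2})$ of faces with $\dim F_i=i$. There are $\flag(P)/2$ chains. Given $\varphi$, let $A$ and $B$ be the two facets containing $F_{n-2}$. We give $A$ the \emph{index} $n$ and $B$ the index $n-1$. The index of any other facet $E$ is the least $i$ with $F_i\not\subset E$. With a factor $\kappa>0$, put
$$
x_i=\kappa\sum_{E\text{ of index }i}g_E,\qquad \xi_i=x_i+\dots+x_n\qquad(1\le i\le n).
$$
Then $\xi_i=\kappa g_{F_{i-1}}$ for $i\le n-1$. For $i\le n-2$ the function $x_i$ vanishes on $F_{i-1}$ but not on $F_i$, while $x_{n-1}$ and $x_n$ are linearly independent and vanish on $F_{n-2}$. So $x_1,\dots,x_n$ are affine coordinates with origin $F_0$, and $P\subset\R^n_+$. If $E$ has index $i\ge1$, then $g_E=\sum_{j\ge i}a_jx_j$ with $a_i>0$. If $E$ has index $0$, then $g_E(0)>0$. Hence for a large constant $\tau$
\begin{equation}\label{eq:Q}
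Q=\{x\in\R^n_+:\ \xi_1\le1/\tau,\ \ x_i\ge\tau\xi_{i+1}\text{ for }1\le i\le n-2\}\subset P .
\end{equation}

Let $\hat A=\R^n_+\cap\{x_n=0\}$ and $\hat B=\R^n_+\cap\{x_{n-1}=0\}$, so that $A=P\cap\hat A$ and $B=P\cap\hat B$. Since $x_n$ and $x_{n-1}$ are the same multiple of the distances from $\aff A$ and $\aff B$, the measure $\nu$ has the same density on $A$ and on $B$ with respect to Lebesgue measure in these coordinates. This density is proportional to $N\kappa^{-(n-1)}$. We choose $\kappa=\kappa(\varphi,N)$ in a fixed compact subinterval of $(0,\infty)$ so that $\xi_1\le1$ on $P$ and the density is $e^L$ with an \emph{integer} $L=L_\varphi$. Then $L=\ln N+O(1)$. Let $\hat\nu$ be $e^L$ times Lebesgue measure on $\hat A\cup\hat B$.

Put $H(y)=\{x:\sum x_iy_i<1\}$ and
$$
\Gamma=\{y\in\R^n:\ 0\le y_1\le\dots\le y_{n-2}\le\min(y_{n-1},y_n)\}.
$$
The gradient of $g_G$ lies in the relative interior of the inner normal cone of $G$. So the cones $\pos(\nabla g_{F_0},\dots,\nabla g_{F_{n-1}})$, one for each flag, form a barycentric subdivision of the normal fan. The union of the two cones belonging to $\varphi$ consists of the gradients of $\sum x_iy_i$, $y\in\Gamma$. Consequently \emph{every open halfspace meeting $P$ equals $H(y)$ for some chain and some $y\in\Gamma$, and the chain is unique if $y\in\inte\Gamma$.} In case of ambiguity we use the first chain in a fixed order.

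For $k\in\Z^{n-1}$ we write $k_n=k_{n-1}$, $\Sigma k=k_1+\dots+k_{n-1}$ and $\|k\|=|k_1|+\dots+|k_{n-1}|$. Let $\cK=\{k\in\Z^{n-1}:0\le k_1\le\dots\le k_{n-1}\}$. A \emph{box} is a pair $b=(\varphi,k)$ with $k\in\cK$. A halfspace $H(y)$ with chain $\varphi$ \emph{belongs to} $b$ if
\begin{equation}\label{eq:box}
k_i=\lfloor\ln_+y_i\rfloor\quad(i\le n-2),\qquad k_{n-1}=\lfloor\ln_+\min(y_{n-1},y_n)\rfloor,
\end{equation}
where $\ln_+=\max(0,\ln)$. For any $k\in\Z^{n-1}$ let $\Gamma_k$ be the set of $y\in(0,\infty)^n$ which satisfy \eqref{eq:box} with $\ln$ in place of $\ln_+$. We put
$$
\hat C_k=\prod_{i=1}^n[0,e^{-k_i}],\qquad C_b=P\cap\hat C_k,
$$
$$
s_b=L-\Sigma k,\qquad \a_b=e^{s_b},\qquad r_b=|s_b|,\qquad d_b=\min(k_1,k_2-k_1,\dots,k_{n-1}-k_{n-2}).
$$
If $d_b\ge1$, then $\Gamma_k\subset\inte\Gamma$, and the halfspaces of $b$ are exactly the $H(y)$ with $y\in\Gamma_k$. With a small constant $\e>0$ let
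$$
A_k=\{x\in\hat A:\ \e^ie^{-k_i}\le x_i\le2\e^ie^{-k_i}\text{ for }i\le n-1\},
$$
and let $B_k\subset\hat B$ arise from $A_k$ by exchanging the last two coordinates.

The next four lemmas are proved in the Appendix.

\begin{lemma}\label{le:caps}
Let $b=(\varphi,k)$ be a box.

(i) The sets $A_k$ and $B_k$ lie in $C_b$ and have $\nu$-measure $c\a_b$. Every halfspace $H$ of $b$ contains one of them, and $P\cap\overline H\subset C_b$.

(ii) $\nu(C_b)\lesssim\a_b$ and $\nu(C_b\setminus(A\cup B))+\hat\nu(\hat C_k\setminus P)\lesssim\a_be^{-d_b}$.
\end{lemma}

\begin{lemma}\label{le:overlap}
For boxes $b=(\varphi,k)$ and $b'=(\varphi',k')$ put $\rho(b,b')=\min(1,\nu(C_b\cap C_{b'}))$.

(i) If $\varphi=\varphi'$, then $\nu(C_b\cap C_{b'})\lesssim(\a_b\a_{b'})^{1/2}e^{-\|k-k'\|/2}$.

(ii) For every $\g>0$, $\ \sum_{b'}e^{-\g r_{b'}}\rho(b,b')^\g\lesssim(1+r_b)^{n-2}$.

(iii) There is $\g_0>0$ such that $\rho(b,b')\lesssim e^{r_b+r_{b'}-\g_0d_b}$ whenever $\varphi\ne\varphi'$.
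\end{lemma}

\begin{lemma}\label{le:count}
Let $\g>0$, and let $\psi:\Z\to\R$ satisfy $|\psi(s)|\lesssim e^{-\g|s|}$. Then
$$
\sum_b\psi(s_b)=\frac{\flag(P)(\ln N)^{n-2}}{2\,(n-1)!\,(n-2)!}\sum_{s\in\Z}\psi(s)+O((\ln N)^{n-3}),
\qquad
\sum_be^{-\g(r_b+d_b)}\lesssim(\ln N)^{n-3}.
$$
\end{lemma}

\begin{lemma}\label{le:volsum}
For an integer $q\ge1$ and $c>0$ we have, uniformly in $t\in\R$,
$$
\sum_{k\in\Z^q,\ k_1\le\dots\le k_q}e^{-(k_1+\dots+k_q)-k_q}\exp\big(-c\,e^{t-(k_1+\dots+k_q)}\big)\lesssim e^{-t\frac{q+1}q}.
$$
\end{lemma}

We also need a formula of Blaschke--Petkantschin type. It plays the role which Z\"ahle's formula \cite{Za} has in \cite{RSW}, and we derive it directly. We identify $n$-tuples of points with the matrices having these points as rows. Let $Z_j$ have independent rows, the first $j$ uniform on $\hat A\cap\{\xi_1=1\}$ and the others uniform on $\hat B\cap\{\xi_1=1\}$. For $y\in(0,\infty)^n$ the Lebesgue measures of $\hat A\cap H(y)$ and $\hat B\cap H(y)$ are
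$$
a(y)=\frac1{(n-1)!\,y_1\cdots y_{n-2}\,y_{n-1}},\qquad a'(y)=\frac1{(n-1)!\,y_1\cdots y_{n-2}\,y_n}.
$$

\begin{lemma}\label{le:BP}
Let $1\le j\le n-1$. Let $\Phi\ge0$ be measurable on $\hat A^j\times\hat B^{n-j}$, and zero unless the affine hull of the rows is $\bd H(y)$ for some $y\in(0,\infty)^n$. Then
$$
\int\Phi(X)\,dX=(n-1)^n\int_{(0,\infty)^n}a(y)^ja'(y)^{n-j}\,\E\Big(|\det Z_j|\,\Phi\big(Z_j\diag(y)^{-1}\big)\Big)\frac{dy}{y_1\cdots y_n}.
$$
\end{lemma}

\begin{proof}
Let $\chi$ be a probability density on $(0,\infty)$. Scaling the rows shows that the left side equals
$$
\iint\Phi(\diag(h)^{-1}X)\prod_{i=1}^nh_i^{-(n-1)}\chi(h_i)\,dh\,dX .
$$
For fixed invertible $X$ substitute $h=Xy$, $dh=|\det X|\,dy$. The rows of $\diag(h)^{-1}X$ lie on $\bd H(y)$, so only $y\in(0,\infty)^n$ contributes. For fixed $y$ write $X=\diag(h)Z\diag(y)^{-1}$. A row in $\hat A$ has volume element $(n-1)a(y)h_i^{n-2}dh_i$ times the uniform law of the corresponding row of $Z$. For a row in $\hat B$ the same holds with $a'(y)$. Since $|\det X|=|\det Z|\prod h_i/\prod y_i$, all powers of $h_i$ cancel, and $\chi$ integrates to one.
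\end{proof}

Finally, let $Y$ be a function of $\eta$ with $|Y|\le C(1+\eta(\bd P))^n$. Put $D_pY=Y(\eta\cup\{p\})-Y(\eta)$ and $D^2_{p,q}Y=D_pD_qY$. The Poincar\'e inequality \cite[Chapter 18]{LP} says that $\Var Y\le\E\int(D_pY)^2d\nu$. Write $u(p)=\|D_pY\|_4$ and $u(p,q)=\|D^2_{p,q}Y\|_4$. The first part of the next lemma is a form of the reversed Poincar\'e inequality of Schulte and Trapp \cite{ST}, and the second is a consequence of \cite{LPS}.

\begin{lemma}\label{le:poisson}
Let $\Lambda\ge1$ bound the integrals, with respect to $\nu$ in each variable, of
\begin{equation}\label{eq:list}
\begin{gathered}
u(p)^2,\quad u(p)^3,\quad u(p)^4,\quad u(p,q)^2,\quad u(p,q)^4,\quad u(p)^2u(p,q)^2,\\
u(p)u(p')u(p,q)u(p',q),\quad u(p,q)^2u(p',q)^2 .
\end{gathered}
\end{equation}
Then $2\Lambda\Var Y\ge\big(\E\int(D_pY)^2d\nu\big)^2$. If $\Var Y\ge c\Lambda$, then $d_K(Y)\le C\Lambda^{-1/2}$, where $C$ depends only on $c$.
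\end{lemma}

\begin{proof}
Let $a_m=\frac1{m!}\int(\E D^mY)^2d\nu^m$ for $m\ge1$. The Fock space representation \cite[Chapter 18]{LP} gives
$$
\Var Y=\sum a_m,\quad \E\int(DY)^2d\nu=\sum ma_m,\quad \E\int(D^2Y)^2d\nu^2=\sum m(m-1)a_m .
$$
The first claim follows from $(\sum ma_m)^2\le\sum a_m\sum m^2a_m$.

Let $\sigma^2=\Var Y$ and $\mu=\|Y-\E Y\|_4/\sigma$. By \cite[Theorem 1.2]{LPS} and H\"older's inequality, $d_K(Y)$ is at most an absolute constant times $\Lambda^{1/2}\sigma^{-2}+(1+\mu)\Lambda\sigma^{-3}$. By the fourth moment estimate in \cite[Section 4]{LPS}, $\mu^4\le8\mu^2\Lambda\sigma^{-2}+2\Lambda\sigma^{-4}+1$, so $\mu$ is bounded.
\end{proof}

\section{Proof of Theorems \ref{th:E}, \ref{th:CLT} and \ref{th:Vol}}\label{sec:proof}

\subsection{The number of faces}\label{ssec:faces}

Fix $o\in\inte P$ and, for every facet $E$, a point $o_E\in\relint E$, such that
\begin{equation}\label{eq:generic}
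g_A(o)g_B(o_E)\ne g_B(o)g_A(o_E)\qquad\text{for all $E$ and all adjacent facets $A,B$.}
\end{equation}
This is possible because equality defines a hyperplane through $o$, which does not contain $E$.

Let $\cX$ be $\eta$ or $\{X_1,\dots,X_N\}$, and let $K=[\cX]$. A uniform point of a facet $E$ almost surely avoids any fixed flat not containing $E$. Exposing the points one at a time, we see that almost surely:
\begin{itemize}
\item every point of $\cX$ lies in the relative interior of a facet of $P$;
\item any $n$ points of $\cX$ are affinely independent, and unless they lie in one facet of $P$, their hyperplane contains no further point of $\cX$;
\item any $n-1$ points of $\cX$ together with $o$ and any $o_E$ are affinely independent.
\end{itemize}
Let $\cG$ be the event that $o\in\inte K$ and that, for each $E$, the set $K\cap E$ is a facet of $K$ with $o_E$ in its relative interior. It occurs as soon as $\cX$ meets each of finitely many fixed open subsets of $\bd P$, so $\P(\cG^c)\lesssim e^{-cN}$.

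A \emph{mixed facet} is a simplex $F=[p^1,\dots,p^n]$ with vertices in $\cX$, not contained in $\bd P$, together with an open halfspace which is bounded by $\aff F$ and disjoint from $\cX$. This halfspace meets $P$ and thus belongs to exactly one box. On $\cG$ the facets of $K$ are the mixed facets and the sets $K\cap E$.

We give each mixed facet a bounded weight $w(F)$. For $\ell=n-1$ let $w(F)=1$. For $\ell\le n-2$ consider an $\ell$-face $G=[p^i:i\in I]$ of $F$. Let $E$ be the first facet of $P$, in a fixed order, which contains a vertex of $G$. With a nonzero affine function $g$ vanishing on $F$, define $\b\in\R^n$ by
\begin{equation}\label{eq:beta}
\sum_{i=1}^n\b_i\,(p^i,1)=g(o_E)\,(o,1)-g(o)\,(o_E,1).
\end{equation}
The right side is annihilated by the linear extension of $g$, so $\b$ exists and is unique. We say that $F$ \emph{claims} $G$ if the $\b_i$, $i\notin I$, are all positive or all negative. Let $w(F)$ be the number of claimed $\ell$-faces, where $G$ counts $1$ if $G\subset\bd P$ and $\frac12$ otherwise. Put
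$$
Y(\cX)=\sum_{F\text{ mixed}}w(F)=\sum_bY_b(\cX),
$$
where $Y_b$ collects the mixed facets whose halfspace belongs to $b$.

\begin{lemma}\label{le:faces}
Almost surely on $\cG$, we have $f_\ell(K)=Y(\cX)+f_{n-1}(P)\I(\ell=n-1)$.
\end{lemma}

\begin{proof}
This is clear for $\ell=n-1$. Let $G$ be an $\ell$-face of $K$ with $\ell\le n-2$. It is a simplex. Let $E$ be as above, and let $\pi$ be the quotient map onto $\R^{n-\ell}$ which sends $\aff G$ to $0$. The facets of the pointed cone $T=\pos\pi(K)$ correspond to the facets of $K$ containing $G$.

The plane $\Pi$ spanned by $\pi(o)$ and $\pi(o_E)$ meets $\inte T$, so it meets $\bd T$ in two rays. Neither ray lies in a face of codimension two, since otherwise $o$, $o_E$ and the $n-1$ vertices of an $(n-2)$-face of $K$ would be affinely dependent. Thus $\Pi$ meets the relative interiors of exactly two facets of $T$.

For a mixed facet $F\supset G$, the corresponding facet of $T$ is generated by the linearly independent vectors $\pi(p^i)$, $i\notin I$. By \eqref{eq:beta}, their span meets $\Pi$ in the line through $\sum_{i\notin I}\b_i\pi(p^i)$. So $F$ gives one of the two facets exactly when it claims $G$.

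If $G\not\subset\bd P$, all facets containing $G$ are mixed, and $G$ is claimed twice. If $G\subset\bd P$, then $G\subset E$. One of the two rays passes through $\pi(o_E)$ and belongs to $K\cap E$, and all other facets containing $G$ are mixed, so $G$ is claimed once. In both cases $G$ contributes $1$ to $Y$.
\end{proof}

From now on $Y=Y(\eta)$ and $Y_b=Y_b(\eta)$. In Sections \ref{ssec:main} and \ref{ssec:cov} we prove
\begin{align}
\E Y&=c_{n,\ell}\flag(P)(\ln N)^{n-2}+O((\ln N)^{n-3}),\label{eq:EY}\\
\Var Y&=\sigma_{n,\ell}^2\flag(P)(\ln N)^{n-2}+O((\ln N)^{n-3}),\label{eq:VY}
\end{align}
with constants independent of $P$. There we also see that $c_{n,\ell}=0$ would force $\sigma_{n,\ell}=0$. In Section \ref{ssec:diff} we show that Lemma \ref{le:poisson} applies with
\begin{equation}\label{eq:Lambda}
\Lambda=C(\ln N)^{n-2},\qquad\text{and that}\qquad\E\int(D_pY)^2d\nu\ge c(\ln N)^{n-2}.
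\end{equation}
That lemma then gives $\Var Y\ge c(\ln N)^{n-2}$ and $d_K(Y)\lesssim(\ln N)^{-(n-2)/2}$. In particular $\sigma_{n,\ell}>0$ and $c_{n,\ell}>0$.

Put $Y'=Y+f_{n-1}(P)\I(\ell=n-1)$. In Section \ref{ssec:depois} we couple the two samples so that
\begin{equation}\label{eq:couple}
\P\big(f_\ell(P_N)\ne Y'\text{ or }P_N\ne[\eta]\big)\lesssim\frac{(\ln N)^n}N,\qquad
\|f_\ell(P_N)-Y'\|_2\lesssim N^{-1/5}.
\end{equation}
Hence the means, the standard deviations and the distribution functions of $f_\ell(P_N)$ and $Y'$ differ by $O(N^{-1/5})$. The same is then true of the two normal distribution functions with these means and standard deviations. This proves Theorems \ref{th:E} and \ref{th:CLT}.

\subsection{The volume difference}\label{ssec:vol}

Let $O_b$ be the union of the caps $P\cap H$, where $H$ belongs to $b$ and is disjoint from $\cX$. By separation, $P\setminus[\cX]=\bigcup_bO_b$. For both samples, the probability of missing a set $U$ is at most $e^{-\nu(U)}$. So Lemma \ref{le:caps}(i) gives
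\begin{equation}\label{eq:Ob}
V_n(O_b)\le V_n(\hat C_k)\lesssim e^{-\Sigma k-k_{n-1}},\qquad \P(O_b\ne\emptyset)\le2e^{-c\a_b}.
\end{equation}
Minkowski's inequality and Lemma \ref{le:volsum} with $q=n-1$ show, for each $m$, that
\begin{equation}\label{eq:volmom}
\|V_n(P\setminus[\cX])\|_m\lesssim N^{-\frac n{n-1}} .
\end{equation}

Take disjoint small balls around the vertices, such that $P$ agrees with $v+T_v$ in the ball around $v$. Let $\eta_v$ be a Poisson process on $v+\bd T_v$ of intensity $N/S$ which agrees with $\eta$ in this ball and is chosen independently of everything else outside it. The $\eta_v$ are independent. By scaling, we may realize $\Theta_v$ as $(N/S)^{n/(n-1)}V_n((v+T_v)\setminus[\eta_v])$.

Almost surely $\eta_v$ accumulates at infinity in the direction of every edge of $T_v$. So an affine function which is bounded below on $\eta_v$ attains its minimum over $v+T_v$ at $v$. If it strictly separates a point from $\eta_v$, it still does so after a small positive multiple of $g_{\{v\}}$ is added. Therefore $(v+T_v)\setminus\overline{[\eta_v]}$ is covered by halfspaces $H(y)$ which are disjoint from $\eta_v$, have a chain starting at $v$, and satisfy $y\in\Gamma$, $y_1>0$.

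We sort these halfspaces by the sets $\Gamma_k$, where now $k_1\le\dots\le k_{n-1}$ are arbitrary integers. Adding the same integer to all $k_i$ amounts to a dilation about $v$. Hence $A_k,B_k\subset v+\bd T_v$, and \eqref{eq:Ob} remains true for the cone. In particular $\Theta_v$ has finite moments. It is unbounded, because any bounded cap is empty with positive probability.

Choose a constant $k_*\ge1$ so large that all caps with $k_1\ge k_*$ lie in the balls. The empty ones among them are the same for $P$ and for the cones. In both settings, by \eqref{eq:Ob} and Lemma \ref{le:volsum} with $q=n-2$ and $t=L-k_1$, the remaining empty caps cover an expected volume of at most
$$
C\sum_{k_1\in\Z,\ k_1<k_*}e^{-k_1}\big(Ne^{-k_1}\big)^{-\frac{n-1}{n-2}}\lesssim N^{-\frac{n-1}{n-2}} .
$$
Since $\frac{n-1}{n-2}-\frac n{n-1}=\frac1{(n-1)(n-2)}$, we obtain
$$
\E\big|(N/S)^{\frac n{n-1}}V_n(P\setminus[\eta])-\Theta\big|\lesssim N^{-\frac1{(n-1)(n-2)}} .
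$$
By \eqref{eq:couple}, \eqref{eq:volmom} and H\"older's inequality, replacing $[\eta]$ by $P_N$ costs at most $C((\ln N)^n/N)^{3/4}\lesssim N^{-1/2}$, which is within this bound. Convergence of all moments follows from \eqref{eq:volmom}. This proves Theorem \ref{th:Vol}.

\subsection{The limit model}\label{ssec:model}

Fix a chain. Let $\hat\eta$ consist of the points of $\eta$ in $A\cup B$ and of an independent Poisson process on $(\hat A\cup\hat B)\setminus P$ with intensity $\hat\nu$. Then $\hat\eta$ is a Poisson process with intensity $\hat\nu$.

Let $k\in\Z^{n-1}$. Consider the sets of $n$ points of $\hat\eta$, with $j$ in $\hat A$ and $n-j$ in $\hat B$ for some $1\le j\le n-1$, whose affine hull bounds a halfspace $H(y)$ with $y\in\Gamma_k$ and $H(y)\cap\hat\eta=\emptyset$. For each such set write the points as the rows of a matrix $X$, those in $\hat A$ first, and put $Z=X\diag(y)$. Let $\hat Y_k$ be the sum of the numbers $w_\ell(Z)$.

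For $m\in\Z^{n-1}$, the map $x_i\mapsto e^{m_i}x_i$ $(1\le i\le n)$ replaces $L$ by $L-\Sigma m$ and $k$ by $k-m$, and it preserves $Z$. Hence the law of the family $(\hat Y_{k+m})_{m\in\Z^{n-1}}$ depends only on $n$, $\ell$ and $s=L-\Sigma k$. So
$$
\psi_1(s)=\E\hat Y_k,\qquad \psi_2(s)=\sum_{k'\in\Z^{n-1}}\Cov(\hat Y_k,\hat Y_{k'})
$$
do not depend on $P$ or $N$. Convergence of the series is checked in Section \ref{ssec:cov}.

Put $\omega_b=\a_b^{1/4}e^{-c\a_b}$ with a small $c>0$. For every fixed $m\ge0$,
\begin{equation}\label{eq:omega}
(1+\a_b)^m\omega_b\lesssim e^{-r_b/4}.
\end{equation}

\begin{lemma}\label{le:mom}
The variable $Y_b$ depends only on the points in $C_b$. For every set $\cX'\subset\bd P$ of at most two points,
$$
\|Y_b(\eta\cup\cX')\|_4\lesssim\omega_b,\qquad\text{and}\qquad|\Cov(Y_b,Y_{b'})|\lesssim\omega_b\omega_{b'}\,\nu(C_b\cap C_{b'}).
$$
The same holds for $\hat Y_k$, $k\in\Z^{n-1}$, with $\hat\eta$, $\hat C_k$, $\hat\nu$ and $\a=e^{L-\Sigma k}$.
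\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{le:caps}(i). Since $n\ge3$, every mixed facet has a vertex in $\eta$, and so
$$
0\le Y_b(\eta\cup\cX')\lesssim\big(\I(\eta(A_k)=0)+\I(\eta(B_k)=0)\big)\,\eta(C_b)^n .
$$
Conditionally on either event, $\eta(C_b)$ is Poisson with mean $\lesssim\a_b$. Thus the fourth moment is $\lesssim e^{-c\a_b}(\a_b+\a_b^{4n})$, which gives the first bound.

Given the restriction of $\eta$ to $U=C_b\cap C_{b'}$, the variables $Y_b$ and $Y_{b'}$ are independent. So their covariance is that of their conditional expectations. By the Poincar\'e inequality on $U$, these have variances $\lesssim\omega_b^2\nu(U)$ and $\lesssim\omega_{b'}^2\nu(U)$. The Cauchy--Schwarz inequality gives the second bound.

For $y\in\Gamma_k$ the halfspace $H(y)$ contains $A_k$ or $B_k$, and $\overline{H(y)}\cap\R^n_+\subset\hat C_k$. Hence the same proof applies to $\hat Y_k$.
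\end{proof}

\begin{lemma}\label{le:compare}
There is $\g>0$ such that $\|Y_b-\hat Y_k\|_2\lesssim e^{-\g(r_b+d_b)}$ for all boxes $b=(\varphi,k)$.
\end{lemma}

\begin{proof}
We drop the subscript $b$ from $r,d,\a$. It suffices to show that
\begin{equation}\label{eq:neq}
\P(Y_b\ne\hat Y_k)\lesssim e^{nr-d/n}.
\end{equation}
Indeed, by H\"older's inequality and Lemma \ref{le:mom},
$$
\|Y_b-\hat Y_k\|_2\lesssim e^{-r/4}\,\P(Y_b\ne\hat Y_k)^{1/4}\le e^{-r/4}\,\P(Y_b\ne\hat Y_k)^{1/(8n)} .
$$

We may assume $d\ge1$. By Lemma \ref{le:caps}(ii), $\eta\cap C_b=\hat\eta\cap\hat C_k$ outside an event of probability $\lesssim\a e^{-d}$. In that case $Y_b$ and $\hat Y_k$ are sums over the same $n$-sets. It remains to compare the weights when $\ell\le n-2$.

In \eqref{eq:beta} take $g=\sum x_iy_i-1$ and write $o'=o_E$. Then $\b Z=q$, where
$$
q_i=y_i\Big(\sum_{l=1}^ny_l(o'_lo_i-o_lo'_i)+o_i'-o_i\Big).
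$$
By \eqref{eq:generic}, $\delta=o'_no_{n-1}-o_no'_{n-1}$ is bounded away from zero. Since $1\le y_1\le\dots\le y_{n-2}$, we have
$$
q_{n-1}=y_{n-1}(\delta y_n+O(y_{n-2})),\qquad q_n=y_n(-\delta y_{n-1}+O(y_{n-2})),
$$
and $q_i=O(y_{n-2}\max(y_{n-1},y_n))$ for $i\le n-2$. As $y_{n-2}/\min(y_{n-1},y_n)\lesssim e^{-d}$, this gives
$$
\frac q{\delta y_{n-1}y_n}=e_{n-1}-e_n+O(e^{-d}).
$$
Let $Z^{(i)}$ be $Z$ with its $i$-th row replaced by $e_{n-1}-e_n$. The entries of $Z$ lie in $[0,1]$. By Cramer's rule, $w(F)=w_\ell(Z)$ unless
\begin{equation}\label{eq:small}
\min_i|\det Z^{(i)}|\le Ce^{-d}.
\end{equation}

The polynomial $\det Z^{(i)}$ does not vanish identically on the product of simplices in which $Z_j$ takes its values. To see this, let $n-2$ of the other rows be $e_1,\dots,e_{n-2}$, and let the last one be $e_{n-1}$ or $e_n$, whichever its pattern allows. For a fixed nonzero polynomial of degree at most $n$ on a convex body, the set where its modulus is at most $t$ has volume $O(t^{1/n})$ \cite{CW}. So $Z_j$ satisfies \eqref{eq:small} with probability $\lesssim e^{-d/n}$.

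By the Mecke formula \cite[Chapter 4]{LP} and Lemma \ref{le:BP}, the expected number of $n$-sets with $y\in\Gamma_k$ which satisfy \eqref{eq:small} is at most
$$
Ce^{-d/n}\sum_{j=1}^{n-1}\int_{\Gamma_k}\Big(\frac{\a e^{k_{n-1}}}{y_{n-1}}\Big)^j\Big(\frac{\a e^{k_{n-1}}}{y_n}\Big)^{n-j}\frac{dy}{y_1\cdots y_n}\lesssim\a^ne^{-d/n}.
$$
Here we used that $y_{n-1},y_n\ge e^{k_{n-1}}$ on $\Gamma_k$ and that both exponents are positive. This proves \eqref{eq:neq}.
\end{proof}

\subsection{The main term}\label{ssec:main}

By Lemmas \ref{le:mom} and \ref{le:compare}, $\psi_1(s)\lesssim e^{-|s|/4}$ and $\E Y_b=\psi_1(s_b)+O(e^{-\g(r_b+d_b)})$. In view of Lemma \ref{le:count}, it remains to compute $\sum_s\psi_1(s)$.

Take $L=0$ and $k_1=\dots=k_{n-2}=0$, and let $k_{n-1}$ run through $\Z$. The sets $\Gamma_k$ then partition $[1,e)^{n-2}\times(0,\infty)^2$. The halfspace $H(y)$ is empty with probability $e^{-a(y)-a'(y)}$. For fixed $y_1,\dots,y_{n-2}$ we use $a$ and $a'$ as variables in place of $y_{n-1}$ and $y_n$. The Mecke formula and Lemma \ref{le:BP} give
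\begin{align*}
\sum_s\psi_1(s)&=\sum_{j=1}^{n-1}\frac{(n-1)^n\,\E(|\det Z_j|w_\ell(Z_j))}{j!\,(n-j)!}\int_0^\infty\!\!\int_0^\infty a^j(a')^{n-j}e^{-a-a'}\frac{da\,da'}{aa'}\\
&=\sum_{j=1}^{n-1}\frac{(n-1)^n\,\E(|\det Z_j|w_\ell(Z_j))}{j(n-j)} .
\end{align*}
Multiplying the rows of $Z_j$ by independent Gamma variables of shape and mean $n-1$ produces $M_j$ and does not change $w_\ell$. This yields \eqref{eq:EY} with the constant \eqref{eq:const}. If this constant were zero, all $\hat Y_k$ would vanish almost surely, and so would $\psi_2$.

\subsection{The covariances}\label{ssec:cov}

By Lemma \ref{le:mom}, Lemma \ref{le:overlap}(i) and \eqref{eq:omega}, for boxes of the same chain
\begin{equation}\label{eq:covdecay}
|\Cov(Y_b,Y_{b'})|+|\Cov(\hat Y_k,\hat Y_{k'})|\lesssim e^{-r_b/4-\|k-k'\|/2}.
\end{equation}
The bound for the second term holds for all $k,k'\in\Z^{n-1}$, because $\hat\nu(\hat C_k\cap\hat C_{k'})=2(\a\a')^{1/2}e^{-\|k-k'\|/2}$. So the series defining $\psi_2$ converges, and $|\psi_2(s)|\lesssim e^{-|s|/4}$. We claim that
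\begin{equation}\label{eq:row}
\sum_{b'}\Cov(Y_b,Y_{b'})=\psi_2(s_b)+O(e^{-\g(r_b+d_b)}).
\end{equation}

First let $b'$ have the same chain as $b$. Since $d_{b'}\ge d_b-\|k-k'\|$, Lemma \ref{le:compare} gives, with some $\g\le\frac14$,
$$
|\Cov(Y_b,Y_{b'})-\Cov(\hat Y_k,\hat Y_{k'})|\lesssim e^{-\g d_b+\g\|k-k'\|}.
$$
The geometric mean of this bound and \eqref{eq:covdecay} is at most $e^{-r_b/8-\g d_b/2-\|k-k'\|/8}$, which we sum over $k'\in\cK$. The terms of $\psi_2$ with $k'\notin\cK$ have $\|k-k'\|>d_b$, and by \eqref{eq:covdecay} they add up to $O(e^{-(r_b+d_b)/4})$.

Now let $b'$ have another chain. We have $\nu(C_b\cap C_{b'})\lesssim(1+\a_b)\rho(b,b')$ and $\rho\le\rho^{1/8}\rho^{1/2}$. So Lemma \ref{le:mom} and Lemma \ref{le:overlap}(iii) give
$$
|\Cov(Y_b,Y_{b'})|\lesssim e^{-(r_b+r_{b'})/4}\rho(b,b')\lesssim e^{-(r_b+r_{b'}+\g_0d_b)/8}\rho(b,b')^{1/2}.
$$
By Lemma \ref{le:overlap}(ii), the sum over these $b'$ is $O(e^{-\g(r_b+d_b)})$. This proves \eqref{eq:row}. Summing over $b$ with Lemma \ref{le:count}, we obtain \eqref{eq:VY} with
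$$
\sigma_{n,\ell}^2=\frac1{2\,(n-1)!\,(n-2)!}\sum_{s\in\Z}\psi_2(s).
$$

\subsection{The difference operators}\label{ssec:diff}

We prove the two assertions in \eqref{eq:Lambda}. By Lemma \ref{le:mom},
$$
u(p)\lesssim\sum_b\omega_b\I(p\in C_b),\qquad u(p,q)\lesssim\sum_b\omega_b\I(p,q\in C_b).
$$
Each function in \eqref{eq:list} is a product of $m\le4$ factors in at most three variables. Let $I_p$ be the set of factors containing the variable $p$. The integral is at most a constant times
$$
\sum_{b_1,\dots,b_m}\ \prod_{i=1}^m\omega_{b_i}\ \prod_{\text{variables }p}\nu\Big(\bigcap_{i\in I_p}C_{b_i}\Big).
$$
As $I_p$ contains at most six pairs,
$$
\nu\Big(\bigcap_{i\in I_p}C_{b_i}\Big)\lesssim(1+\max_i\a_{b_i})\prod_{\{i,j\}\subset I_p}\rho(b_i,b_j)^{1/6}.
$$
The graph which joins factors sharing a variable is connected. Choose a spanning tree. By \eqref{eq:omega}, the integral is at most a constant times
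$$
\sum_{b_1,\dots,b_m}\ \prod_{i=1}^me^{-r_{b_i}/4}\prod_{\{i,j\}\text{ in the tree}}\rho(b_i,b_j)^{1/6}.
$$
We sum over the leaves one after another, using Lemma \ref{le:overlap}(ii) with $\g=\frac18$. Each step puts a factor $(1+r)^{n-2}$ on the neighbouring box, and these factors are absorbed by weakening $e^{-r/4}$ to $e^{-r/8}$. What remains is $\sum_be^{-r_b/8}\lesssim(\ln N)^{n-2}$. This is the first assertion.

For the second we construct many places where an added point increases $f_\ell$. Choose linearly independent $z^1,\dots,z^{n-1}\in\relint\hat A$ and $z^n\in\relint\hat B$, all with coordinate sum $1$. Put $z^0=(1-\delta)(z^1+\dots+z^{n-1})/(n-1)$. For $0\le i\le n-1$ let $H_i$ be the open halfspace containing the origin whose boundary passes through all $z^j$ with $j\ne i$. For small $\delta>0$, each $H_i$ equals $H(y)$ for some $y\in(\frac12,\infty)^n$. Moreover
$$
z^0\in H_0,\qquad z^i\notin\overline{H_i}\quad(1\le i\le n-1),
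$$
because $z^0$ is a positive combination of $z^1,\dots,z^{n-1}$ with coefficient sum less than $1$. These properties persist when each $z^i$ moves in a small compact neighbourhood $U_i$ within $\relint\hat A$ or $\relint\hat B$. We take the $U_i$ disjoint, and so small that each of the first $n-1$ coordinates varies by a factor less than $e$ on $U_0$.

Fix a chain and a large constant $d_*$. There are at least $c(\ln N)^{n-2}$ boxes $b=(\varphi,k)$ with $s_b=0$ and $d_b\ge d_*$ (see Appendix \ref{app:count}). For such a box let $U_i^k$ be the image of $U_i$ under $x_l\mapsto e^{-k_l}x_l$. By \eqref{eq:Q} these sets lie in $P$. Their $\nu$-measures are positive constants, and the $U_0^k$ are disjoint for different $k$.

The set $C^*=C_{(\varphi,k-(1,\dots,1))}$ has bounded $\nu$-measure. It contains all $U_i^k$ and the parts in $P$ of the images of the $\overline{H_i}$. So with probability at least $c$, the event $\cG$ occurs and $\eta\cap C^*$ consists of exactly one point $p^i$ in each $U_i^k$, $1\le i\le n$. Assume this, let $p^0\in U_0^k$ be in general position, and put $K=[\eta]$ and $K'=[\eta,p^0]$. Then $F=[p^1,\dots,p^n]$ is a facet of $K$, and $p^0$ is beyond it. The simplices $F^i=[p^j:0\le j\le n,\ j\ne i]$, $1\le i\le n-1$, are facets of $K'$.

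We use two standard facts. A face of $K$ is a face of $K'$ if and only if it lies in a facet which $p^0$ is beneath \cite[Theorem 5.2.1]{Gr}. The facets which $p^0$ is beyond are connected through $(n-2)$-faces, since by polarity they correspond to the vertices of a polytope in an open halfspace.

The $(n-2)$-faces $F\cap F^i$ are faces of $K'$, so $p^0$ is beneath the neighbours of $F$ across them. The last $(n-2)$-face $R=[p^1,\dots,p^{n-1}]$ of $F$ lies in $K\cap A$, whose affine hull contains $p^0$. Hence $p^0$ is beyond $F$ only, and by general position it is beneath all facets other than $F$ and $K\cap A$.

So the only faces lost are $F$, $R$ and $K\cap A$, and the last is replaced by $K'\cap A$. The faces of the $F^i$ containing $p^0$ are new. There is at least one of these in every dimension, and there are at least two in each of the dimensions $n-2$ and $n-1$. By Lemma \ref{le:faces}, $D_{p^0}Y=f_\ell(K')-f_\ell(K)\ge1$. Integrating over the disjoint sets $U_0^k$ gives the second assertion in \eqref{eq:Lambda}.

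\subsection{The passage to a fixed number of points}\label{ssec:depois}

It remains to prove \eqref{eq:couple}. Comparing the two samples on a thin part of the body is a standard device, see for example \cite{BR2,GRT}.

Call $b$ \emph{large} if $\a_b>(\ln N)^2$. There are $O((\ln N)^{n-1})$ large boxes. By \eqref{eq:Ob}, outside an event whose probability is smaller than any power of $N$, both samples satisfy $\cG$ and neither leaves a halfspace of a large box empty. Then $Y(\cX)$ and $P\setminus[\cX]=\bigcup_bO_b$ are determined by the points in $W=\bigcup_{b\text{ not large}}C_b$. We have
$$
\nu(W)\lesssim\sum_{s\le2\ln\ln N}e^s(\ln N+|s|)^{n-2}\lesssim(\ln N)^n .
$$
The total variation distance between the binomial law with parameters $N,t$ and the Poisson law with mean $Nt$ is at most $t$ \cite{BH}. Given their number, the points in $W$ are independent and uniform in both models. So the samples can be coupled to agree on $W$ with probability at least $1-\nu(W)/N$. With Lemma \ref{le:faces} this gives the first part of \eqref{eq:couple}.

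Outside the exceptional event above, $f_\ell(P_N)\lesssim(1+\#\{i:X_i\in W\})^n$, and always $f_\ell(P_N)\le N^n$. Hence $\|f_\ell(P_N)\|_4\lesssim(\ln N)^{n^2}$. Also $\|Y\|_4\lesssim\sum_b\omega_b\lesssim(\ln N)^{n-2}$. H\"older's inequality now gives the second part.

\appendix
\bigskip
\begin{center}{\Large\bf Appendix: Estimates for the boxes}\end{center}

\section{Proof of Lemma \ref{le:caps}}

(i) On $A_k$ and $B_k$ we have $\xi_1\le2n\e$, and for $i\le n-2$ we have $x_i\ge\e^ie^{-k_i}$ and $\xi_{i+1}\le2n\e^{i+1}e^{-k_i}$. For small $\e$ both sets therefore lie in $Q\cap\hat C_k\subset C_b$. Their measure is $\e^{n(n-1)/2}\a_b$.

Let $H(y)$ belong to $b$, say with $y_{n-1}\le y_n$. Then $y_i<e^{k_i+1}$ for $i\le n-1$, so $\sum x_iy_i\le2en\e<1$ on $A_k$. If $y_n\le y_{n-1}$, the same holds on $B_k$. On $P\cap\overline{H(y)}$ we have $x_i\le\min(1,1/y_i)\le e^{-k_i}$ for all $i$.

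(ii) Let $E$ be a facet with $g_E=a_0+\sum a_jx_j$. If $a_i\ne0$ and $i\ge1$, then projection along the $i$-th axis gives
$$
\nu(C_b\cap E)\lesssim e^L\prod_{1\le j\le n,\ j\ne i}e^{-k_j}=\a_be^{k_i-k_{n-1}} .
$$
If $E$ has index $i\ge1$, we use this $i$. The bound is $\a_b$ for $A$ and $B$, and at most $\a_be^{-d_b}$ for $i\le n-2$. If $E$ has index $0$ and meets $C_b$, then $0<a_0\le\sum_{j\ge1}|a_j|e^{-k_j}$. So some $i\ge1$ has $a_i\ne0$ and $k_i\le C$, and the bound is $\lesssim\a_be^{-k_{n-1}}\le\a_be^{-d_b}$.

Since $\hat\nu(\hat C_k)=2\a_b$, we may assume in the last estimate that $d_b$ is large. Then $\xi_1\le1/\tau$ on $\hat C_k$. By \eqref{eq:Q}, a point of $\hat C_k\setminus P$ has $x_i<\tau\xi_{i+1}\le\tau ne^{-k_i-d_b}$ for some $i\le n-2$. These points have $\hat\nu$-measure $\lesssim\a_be^{-d_b}$. \qed

\section{Proof of Lemma \ref{le:overlap}}

(i) The intersection is $C_{(\varphi,m)}$ with $m_i=\max(k_i,k_i')$, and $2\Sigma m=\Sigma k+\Sigma k'+\|k-k'\|$. Apply Lemma \ref{le:caps}(ii).

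(ii) Suppose that $\rho(b,b')\ge e^{-t}$ with $t\ge0$, and put $T=1+t+r_b+r_{b'}$. For some facet $E$ of $P$, the convex set $E_b=C_b\cap E$ satisfies $\nu(E_b\cap C_{b'})\ge ce^{-t}$. Let $\xi_i'$ and $L'$ refer to the chain $\varphi'$, and put
$$
h_i=\big\lfloor-\ln\max_{E_b}\xi_i'\big\rfloor\qquad(1\le i\le n-1).
$$
These numbers are finite because $E_b$ has dimension $n-1$. The vector $h$ lies in $\cK$ and depends only on $b$, $E$ and $\varphi'$. Since $E_b\subset C_{(\varphi',h)}$, Lemma \ref{le:caps}(ii) gives $e^{-t}\lesssim e^{L'-\Sigma h}$. As $\Sigma k'\ge L'-r_{b'}$, it follows that
\begin{equation}\label{eq:h1}
\Sigma h\le\Sigma k'+CT .
\end{equation}

Let $\xi\ge0$ be affine on $E_b$ with maximum $\mu>0$, and let $0<\theta<1$. The copy of $E_b$ shrunk by the factor $1-\theta$ towards a maximum point lies in $\{\xi\ge\theta\mu\}$. Hence
$$
\nu(E_b\cap\{\xi<\theta\mu\})\le(n-1)\theta\,\nu(E_b),
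$$
which is trivially true for $\theta\ge1$ as well. On $C_{b'}$ we have $\xi_i'<2ne^{-k_i'}$, and $\nu(E_b)\lesssim e^{r_b}$. Thus $e^{-t}\lesssim e^{r_b+h_i-k_i'}$, that is, $k_i'\le h_i+CT$ for every $i$. Together with \eqref{eq:h1} this gives
\begin{equation}\label{eq:h2}
\|k'-h\|\lesssim T .
\end{equation}

For given $\varphi'$ and $s_{b'}$, the vector $k'$ is determined by its first $n-2$ entries. So for each value of $s_{b'}$ there are $O(T^{n-2})$ boxes $b'$ with $\rho(b,b')\ge e^{-t}$. The sum in (ii) is therefore at most
$$
C\sum_{s'\in\Z}\sum_{t=0}^\infty e^{-\g(|s'|+t)}(1+t+r_b+|s'|)^{n-2}\lesssim(1+r_b)^{n-2}.
$$

(iii) We may assume $\rho(b,b')>0$. Take $t=-\ln\rho(b,b')$, and let $T$, $E$, $h$ be as above. The claim follows once we show $d_b\lesssim T$. If $E\ne A,B$, this is immediate from $e^{-t}\lesssim\a_be^{-d_b}$, which holds by Lemma \ref{le:caps}(ii).

Let $E$ be $A$ or $B$. Put $F_{n-1}=E$ and $k_0=0$, and fix points $q^j\in\relint F_j$ for $0\le j\le n-1$. In the coordinates of $\varphi$, the point $e^{-k_j}q^j$ lies in $E_b$. If $F_j\not\subset F'_{i-1}$, then $\xi_i'=\kappa'g_{F'_{i-1}}$ is at least $c$ at $q^j$ and nonnegative at the origin $F_0$. Hence it is at least $ce^{-k_j}$ at $e^{-k_j}q^j$, and $h_i\le k_j+C$.

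For reasons of dimension this always applies with $j=i$. It also applies with $j=i-1$ if $F_{i-1}\ne F'_{i-1}$, which happens for at least one $i$. Therefore $\Sigma h\le\Sigma k-d_b+C$. On the other hand, \eqref{eq:h2} gives $\Sigma h\ge\Sigma k'-CT\ge\Sigma k-CT$. So $d_b\lesssim T$. \qed

\section{Proof of Lemmas \ref{le:count} and \ref{le:volsum}}\label{app:count}

An integer $t\ge0$ can be written in $\binom{t+n-2}{n-2}$ ways as an ordered sum of $n-1$ nonnegative integers. In all but $O((1+t)^{n-3})$ of them the summands are distinct. So the number of $k\in\cK$ with $\Sigma k=t$ is
$$
\frac{t^{n-2}}{(n-1)!\,(n-2)!}+O((1+t)^{n-3}).
$$
Prescribing one of $k_1,k_2-k_1,\dots,k_{n-1}-k_{n-2}$ imposes a further independent linear equation. Hence $O((1+t)^{n-3})$ of these $k$ have any given value of $d_b$, uniformly in that value. Lemma \ref{le:count} follows on putting $t=L-s$ and summing over $s$, over the values of $d_b$, and over the $\flag(P)/2$ chains.

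For Lemma \ref{le:volsum} fix $m=k_1+\dots+k_q$. Then $k_q\ge m/q$. Given $k_q$, the numbers $k_q-k_i$ are nonnegative with sum $qk_q-m$, so there are at most $(1+qk_q-m)^{q-1}$ choices for $k$. Thus the sum of $e^{-k_q}$ over these $k$ is $\lesssim e^{-m/q}$. Finally,
$$
\sum_{m\in\Z}e^{-m\frac{q+1}q}\exp(-ce^{t-m})\lesssim e^{-t\frac{q+1}q},
$$
because the terms decay at least geometrically on both sides of $m=t$. \qed

\end{document}
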